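\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{openproblem}[theorem]{Open Problem}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm d}
\newcommand\PP{\mathbf P}
\newcommand\EE{\mathbf E}
\newcommand\mc{\mathcal}
\newcommand\msf{\mathsf}
\DeclareMathOperator\tr{tr}

\begin{document}

\title[Optimal Parameter Recovery from Stochastic Airy Spectra]{Optimal Parameter Recovery from Stochastic Airy Spectra: Classification and Sharp Exponents}
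\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be the spectrum of a scalar or multivariate stochastic Airy operator with inverse temperature $\be$ and $r_0$ Robin boundary conditions (critical spikes). Gaudreau Lamarre proved that one sample of $\La$ determines $r_0+1/\be$. We prove that it determines both $\be$ and $r_0$, and nothing else: two such spectra have equivalent laws if their pairs $(\be,r_0)$ agree, and singular laws otherwise.

We also find how many eigenvalues are needed. The first $K$ eigenvalues give $\be$ with accuracy $K^{-1/2+o(1)}$, and give $r_0$ with error probability $K^{-\be/48+o(1)}$. Both exponents are optimal, and both are attained by explicit estimators that require no knowledge of the parameters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

Consider triples $\theta=(r,\be,w)$ with $r\in\mathbb N$ and $w\in(-\infty,\infty]^r$, where $\be>0$ is arbitrary if $r=1$ and $\be\in\{1,2,4\}$ if $r>1$. Call the set of these triples $\Theta$. The stochastic Airy operator (SAO) with parameter $\theta$ is the random operator on $[0,\infty)$ given by
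\[\mc H_\theta=-\tfrac{\mathrm d^2}{\mathrm dx^2}+x+\tfrac2{\sqrt\be}W'(x)\quad(r=1),\qquad
\mc H_\theta=-\tfrac{\mathrm d^2}{\mathrm dx^2}+rx+\sqrt2\,W_\be'(x)\quad(r>1).\]
Here $W$ is a standard Brownian motion, and $W_\be$ is a standard $r\times r$ matrix Brownian motion over $\mathbb F_\be=\mathbb R,\mathbb C,\mathbb H$. The $i$th component satisfies the Robin condition $f_i'(0)=w_if_i(0)$ if $w_i<\infty$, and the Dirichlet condition if $w_i=\infty$. By \cite{BV1,BV2,RRV}, the eigenvalues $\La^\theta=(\La^\theta_1\le\La^\theta_2\le\cdots)$ describe the soft edge of beta-ensembles and of critically-spiked random matrices. The number of critical spikes is
\[r_0=\#\{i:w_i<\infty\}.\]

\begin{question}
Which functions of $\theta$ are determined by one sample of $\La^\theta$, and how many eigenvalues must be observed to find them?
\end{question}

Gaudreau Lamarre \cite[Theorem 1.2]{GL} showed that $r_0+1/\be$ is such a function. This gives either of $\be$ and $r_0$ when the other is known, but it does not separate $(1,\frac12,\infty)$ from $(1,1,0)$, for example. In \cite[Section 2.3.3]{GL}, he asked for the exact condition under which two SAO spectra are mutually singular, and for the relation between their laws when they are not. Our first theorem answers both questions.

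\begin{theorem}\label{T:main}
There is an explicit Borel map $\mc T$ (see \eqref{E:T}) such that for all $\theta\in\Theta$,
\[\mc T(\La^\theta)=(\be,r_0)\qquad\text{almost surely}.\]
Moreover, for $\theta,\tilde\theta\in\Theta$, the laws of $\La^\theta$ and $\La^{\tilde\theta}$ are
\begin{enumerate}[(1)]
\item mutually singular if $(\be,r_0)\ne(\tilde\be,\tilde r_0)$;
\item mutually absolutely continuous if $(\be,r_0)=(\tilde\be,\tilde r_0)$;
\item equal if and only if $\be=\tilde\be$ and the finite entries of $w$ and $\tilde w$ agree as multisets.
\end{enumerate}
\end{theorem}

Our second and principal theorem gives the speed of recovery. Let $\mc E_K(\theta,\tilde\theta)$ be the smallest possible sum of the two error probabilities of a test between $\theta$ and $\tilde\theta$ that uses the first $K$ eigenvalues. Equivalently, $1-\mc E_K$ is the total variation distance between the two laws of these eigenvalues. Put
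\[\om=\om_K=\exp\big((\log\log K)^2\big)=K^{o(1)}.\]

\begin{theorem}\label{T:rates}
There are explicit functions $\hat\be_K$ and $\hat r_K$ of the first $K$ eigenvalues, not depending on $\theta$ (see Definition \ref{D:est}), such that the following hold for each $\theta\in\Theta$ as $K\to\infty$.
\begin{enumerate}[(1)]
\item For every $c>0$, $\PP\big[|\hat\be_K-\be|>\om^3K^{-1/2}\big]=O(K^{-c})$.
\item For every $y>0$, $\PP\big[|\hat r_K-r_0|\ge y\big]\le K^{-\be y^2/12+o(1)}$.
\item If $\tilde\theta\in\Theta$ has $\tilde\be=\be$ and $\tilde r_0\ne r_0$, then
\[\mc E_K(\theta,\tilde\theta)=K^{-\be(r_0-\tilde r_0)^2/48+o(1)}.\]
\item If $|\be_K-\be|\le K^{-1/2-\delta}$ for some $\delta>0$, then $\mc E_K\big((1,\be,\infty),(1,\be_K,\infty)\big)\to1$.
\end{enumerate}
\end{theorem}

By (2), the integer nearest to $\hat r_K$ differs from $r_0$ with probability at most $K^{-\be/48+o(1)}$. By (3), this exponent cannot be improved, even if $\theta$ is known to be one of two given parameters with consecutive values of $r_0$. Thus it takes $\eps^{-48/\be+o(1)}$ eigenvalues to count the critical spikes with error probability $\eps$. Part (4) shows that the exponent $1/2$ in (1) is also optimal.

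\subsection{Applications}

Parts (1)--(3) of Theorem \ref{T:rates} also hold for $n\times n$ spiked Gaussian matrices, uniformly in $n\ge K$. This has two consequences for the finite-dimensional problems posed in \cite{GL}.
\begin{enumerate}[(i)]
\item Corollary \ref{C:beta}: The temperature of the Gaussian beta-ensemble has a strongly consistent estimator that uses only particles near the edge.
\item Corollary \ref{C:spike}: The top $K_n$ eigenvalues give a consistent count of the critical spikes if and only if $K_n\to\infty$. For independent matrices, strong consistency is impossible even with the whole spectrum.
\end{enumerate}

\subsection{Proof Technique}

The following heuristic explains the number $48$. Let $D(t)$ be the number of eigenvalues below $t$, minus $\frac2{3\pi}t^{3/2}$. As a function of $\log t$, and on large scales, $D$ resembles the constant $\frac12(r_0+\frac1\be)-\frac14$ plus a white noise of variance $1/\be$. The constant is the one found in \cite{GL}. (For $r_0=0$, sharp asymptotics of the mean and variance of $D(t)$ appear in \cite{Nik}.) The first $K$ eigenvalues reveal this signal for a time $\frac23\log K$. The error in testing between two drifts that differ by $\frac12$ should then be about $\exp(-\frac\be2\cdot\frac1{16}\cdot\frac23\log K)$.

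To make this rigorous, we prove an approximate Cameron--Martin formula for shifts of $D$ (Lemma \ref{L:CM}). We then show that, up to densities that are bounded above and below on likely events, adding a critical spike is the same as shifting $D$ by $\frac12$ (Proposition \ref{P:compare}). In the limit this gives the following statement. Fix a smooth nondecreasing $\phi$ with $\phi=0$ on $(-\infty,1]$ and $\phi=1$ on $[2,\infty)$, and write $\phi_a(t)=\phi(t/a)$.

\begin{theorem}\label{T:shift}
Let $a$ be large enough in terms of $r_0$. Define $S(t)=t$ for $t\le0$ and
\[S(t)=\big(t^{3/2}+\tfrac{3\pi}4r_0\phi_a(t)\big)^{2/3}\qquad\text{for }t>0.\]
Then the laws of $\big(S(\La^\theta_k)\big)_{k\ge1}$ and $\La^{(1,\be,\infty)}$ are mutually absolutely continuous.
\end{theorem}

In contrast with the semigroup method of \cite{GL}, we work mostly with finite matrices and prove estimates that are uniform in the dimension. The main outside input is the local law of Bourgade, Mody and Pain \cite{BMP}. Several of our tools adapt known ideas. Changes of variables in log-gases are used in \cite{BLS,Joh,Shc}, and quasi-invariance of the $\be=2$ Airy process under compactly supported diffeomorphisms is due to Bufetov \cite{Buf}. We treat spherical integrals through Gaussian vectors, in the spirit of \cite{GM}. Finally, $\hat\be_K$ is a variational estimator of the kind studied in \cite{BD,Hyv}.

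\subsection{Questions of Optimality}

By Theorem \ref{T:main}, a function of $\theta$ can be recovered almost surely only if it is a function of $(\be,r_0)$. Theorem \ref{T:rates} is sharp at the level of exponents; we do not identify the $K^{o(1)}$ factors. We prove its part (4) only for $r_0=0$, which suffices to exclude a better exponent over $\Theta$.

\subsection{Organization}

Section \ref{S:app} states the finite-dimensional results. Section \ref{S:prelim} defines the estimators and gives a priori bounds. Theorems \ref{T:shift}, \ref{T:rates} and \ref{T:main} are proved in Sections \ref{S:shift}, \ref{S:rates} and \ref{S:class}, respectively.

\section{Applications and Open Problems}\label{S:app}

\subsection{Finite Matrices}

For $\be\in\{1,2,4\}$, let $Y^0$ be the $n\times n$ self-adjoint matrix over $\mathbb F_\be$ with density proportional to $\exp(-\frac{n\be}4\sum_{i,j}|Y_{ij}|^2)$. For other $\be$, let $Y^0$ be the symmetric tridiagonal matrix of \cite{DE}, with independent entries $Y_{kk}\sim\mc N(0,2)/\sqrt{n\be}$ and $Y_{k,k+1}\sim\chi_{\be(n-k)}/\sqrt{n\be}$. Label the finite entries of $w$ as $w_1,\dots,w_{r_0}$, and set
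\[Y^\theta=Y^0+\mathrm{diag}\big(1-w_1n^{-1/3},\dots,1-w_{r_0}n^{-1/3},0,\dots,0\big).\]
Let $x_1<\dots<x_n$ be the eigenvalues of $n^{2/3}(2-Y^\theta)$. By \cite{RRV}, \cite[Theorem 1.5]{BV1} and \cite{BV2}, for each $K$,
\begin{equation}\label{E:conv}
(x_1,\dots,x_K)\to(\La^\theta_1,\dots,\La^\theta_K)\qquad\text{in distribution as }n\to\infty.
\end{equation}
(Dirichlet components correspond to spikes equal to zero; see \cite[Section 2.4]{GL}.)

\begin{theorem}\label{T:finite}
Parts (1)--(3) of Theorem \ref{T:rates} hold for the observations $(x_1,\dots,x_K)$, uniformly in $n\ge K$, with the estimators of Definition \ref{D:est}.
\end{theorem}

\subsection{Estimating the Temperature}

\subsubsection{Background}

The eigenvalues of $Y^0$ form the beta-ensemble with quadratic potential. The problem in \cite[Section 2.1.3]{GL} asks for an almost surely convergent estimator of $1/\be$ that uses only particles at distance $o(1)$ from an edge.

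\subsubsection{New Result}

Theorem \ref{T:finite} and the Borel--Cantelli lemma give such an estimator for the quadratic potential.

\begin{corollary}\label{C:beta}
With $K_n=\lceil\sqrt n\rceil$, one has $\hat\be_{K_n}\to\be$ almost surely, for any coupling of the ensembles of different sizes.
\end{corollary}

\subsection{Counting Critical Spikes}

\subsubsection{Background}

For one critical spike, the log-likelihood ratio of the full spectrum has mean and variance of order $\log n$ in its limit theorem under the null hypothesis; see Landon \cite{Lan} and Johnstone, Klochkov, Onatski and Pavlyshyn \cite{JKOP}. In \cite[Section 2.2]{GL} it is asked how many eigenvalues are needed to detect critical spikes, and whether $r_0$ has an almost surely convergent estimator based on the edge.

\subsubsection{New Result}

The second question does not specify a joint law for the matrices of different sizes. For independent matrices, its answer is negative.

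\begin{corollary}\label{C:spike}
Fix $\be\in\{1,2,4\}$ and integers $K_n\le n$.
\begin{enumerate}[(1)]
\item There are functions of $(x_1,\dots,x_{K_n})$ that converge in probability to $r_0$, for every $\theta$ with this $\be$, if and only if $K_n\to\infty$.
\item If the matrices of different sizes are independent, then no sequence of functions of $(x_1,\dots,x_n)$ converges almost surely to $r_0$ for both $\theta=(1,\be,\infty)$ and $\theta=(1,\be,0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $K_n\to\infty$, use $\hat r_{K_n}$. If $K_n$ is bounded along a subsequence, the lower bound of Theorem \ref{T:finite} for one large $K$ keeps the testing error away from zero along it. For (2), round the estimator to the nearest integer. By the second Borel--Cantelli lemma, almost sure convergence would make both error probabilities summable in $n$. But their sum is at least $n^{-\be/48-o(1)}$.
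\end{proof}

\subsubsection{Open Problem}

\begin{openproblem}
Extend Theorem \ref{T:finite} to Wishart matrices and to general potentials. Also, is the factor $K^{o(1)}$ in Theorem \ref{T:rates}(3) of order $(\log K)^{-1/2}$, as the white noise heuristic suggests?
\end{openproblem}

\section{Estimators and A Priori Bounds}\label{S:prelim}

\subsection{Notation}

Dirichlet components do not enter $Y^\theta$. From now on we therefore write $r$ for $r_0\ge0$, and we regard $w$ as the diagonal matrix of the $r$ finite entries. Put $m=n^{1/3}$ and $\ell=1-w/m$, identifying scalars with multiples of the identity. We take $n$ large enough that $\ell>0$. Define
\[U(t)=\frac{t^2}{4m}-mt,\qquad H(x)=\sum_iU(x_i)-\sum_{i<j}\log(x_j-x_i).\]
We write $\PP^\theta$ for the law of the model, and $\PP^0$ when $r=0$. Under $\PP^0$, the density of $x$ on $\{x_1<\dots<x_n\}$ is proportional to $\mathrm e^{-\be H}$.

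Let $u_i$ consist of the first $r$ coordinates of the $i$th normalized eigenvector. For $Y^0$, the matrix $u=[u_1,\dots,u_n]$ is independent of $x$. With random eigenvector phases, it is uniform among $r\times n$ matrices with orthonormal rows; in the tridiagonal case $r\le1$, and $(|u_i|^2)$ is instead Dirichlet$(\frac\be2,\dots,\frac\be2)$ \cite{DE}. Denote this law by $\mathrm du$. Shifting the Gaussian diagonal entries multiplies the density of the matrix by a constant times $\exp(\frac{n\be}2\sum_{j\le r}\ell_{jj}Y_{jj})$. Hence
\begin{equation}\label{E:joint}
\PP^\theta(\mathrm dx,\mathrm du)\propto\exp\Big(-\be H(x)-\frac\be2\sum_iq_ix_i\Big)\dd x\dd u,\qquad q_i=m\,u_i^*\ell u_i\ge0.
\end{equation}
Note that $\sum_iq_i=m\tr\ell$ is constant.

The semicircle density and its quantiles become
\[\rho(t)=\frac1\pi\sqrt{t\Big(1-\frac t{4m^2}\Big)}\,\mathbf 1_{[0,4m^2]}(t),\qquad R(t)=\int_{-\infty}^t\rho,\qquad\ga_k=R^{-1}(k).\]
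We have $2k^{2/3}\le\ga_k\le4k^{2/3}$ for real $0\le k\le n$. For $0<t<4m^2$ and $E>0$,
\begin{equation}\label{E:sc}
\mathrm{p.v.}\!\int\frac{\rho(s)\dd s}{t-s}=U'(t),\qquad\int\frac{\rho(s)\dd s}{s+E}=m+\frac E{2m}-\sqrt{E+\frac{E^2}{4m^2}}.
\end{equation}
Let $N(t)=\#\{i:x_i\le t\}$, and define
\[\nu=\sum_i\delta_{x_i}-\rho(t)\dd t,\qquad D=N-R,\qquad A=1+\sup_{t\in\mathbb R}\frac{|D(t)|}{\log^{10}(3+|t|)}.\]
We often use the identity $\int f\dd\nu=-\int f'D\dd t$. Finally, put
\[F(t)=\int\phi'(s)\log|t-s|\dd s,\qquad X_a=\int F(t/a)\dd\nu(t).\]
The function $F$ is smooth, $F'$ is bounded, and $F'(t)=1/t+O(t^{-2})$ for $t\ge1$.

Constants $C,c$ and implicit constants may depend on $\theta$, but not on $n$ or $K$. We always assume that $K$ is large and $n\ge K$. An event has \emph{overwhelming probability} if its complement has probability $O(K^{-c})$ for every $c$, uniformly in $n$. The letter $L$ denotes a power of $\log K$ whose exponent may grow from one occurrence to the next. Thus $L=o(\om^\eps)$ for every $\eps>0$.

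\subsection{The Estimators}

\begin{definition}\label{D:est}
Let $I$ be the set of even integers in $[K/4,K/2]$, and let $p$ be the least odd integer with $p\ge\om$. For $k\in I$, put
\[d_k=\frac{x_{k+1}-x_{k-1}}2,\qquad s_k=\frac{2x_k-x_{k-1}-x_{k+1}}{2d_k}\in(-1,1),\qquad V_k=d_k(s_k-s_k^p).\]
Then let
\[\msf N=\sum_{k\in I}(1-ps_k^{p-1}),\qquad
\msf D=\sum_{k\in I}V_k\bigg(\mathrm{p.v.}\!\int_0^{\ga_K}\frac{\rho(t)\dd t}{x_k-t}-\sum_{j\le K,\,j\ne k}\frac1{x_k-x_j}\bigg).\]
With $f_K(t)=F(\om t/K^{2/3})-F(t/\om)$ and $\tau=\log(K^{2/3}/\om^2)$, let
\[\msf X=\sum_{k\le K}f_K(x_k)-\int_0^{\ga_K}f_K\rho\dd t.\]
The estimators are
\[\hat\be_K=\frac{\max\{\msf N,1\}}{\max\{\msf D,1\}},\qquad\hat r_K=\frac{2\msf X}\tau+\frac12-\frac1{\hat\be_K},\]
with $\hat\be_K=1$ if its formula is undefined. For the SAO, we use the same formulas with $x_k=\La_k^\theta$ and $\rho(t)=\sqrt t/\pi$.
\end{definition}

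The map in Theorem \ref{T:main} is
\begin{equation}\label{E:T}
\mc T=\lim_{j\to\infty}\big(\hat\be_{2^j},\hat r_{2^j}\big),
\end{equation}
with $\mc T=(0,0)$ when the limit does not exist.

The unobserved part of $\nu$ is $\nu_>=\sum_{j>K}\delta_{x_j}-\mathbf 1_{\{t>\ga_K\}}\rho\dd t$. Its distribution function is $(N-K)_+-(R-K)_+$. Therefore
\begin{equation}\label{E:tail}
\big|\nu_>\big((-\infty,t]\big)\big|\le|D(t)|\,\mathbf 1_{\{t\ge\ga_{0.9K}\}}\qquad\text{whenever }A\le L.
\end{equation}

\subsection{The Counting Function}

We quote two results from \cite[Theorem 1.1, Remark 1.3 and Corollary 1.6]{BMP}, in our scaling. For every $\be>0$ there are $C,c>0$ such that under $\PP^0$, for all $n$ and all $k\ge1$,
\begin{align}
\Big\|\int\frac{\mathrm d\nu(t)}{t-z}\Big\|_k&\le\frac{Ck}{\operatorname{Im}z}&&\text{if }0\le\operatorname{Re}z\le4m^2,\ 0<\operatorname{Im}z\le cm^2,\label{E:BMP1}\\
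\PP^0[x_1<-v]&\le C\mathrm e^{-cv^{3/4}}&&\text{if }0\le v\le m^2.\label{E:BMP2}
\end{align}
Here $\|\cdot\|_k=\EE[|\cdot|^k]^{1/k}$.

\begin{lemma}\label{L:rig}
One has $\PP^\theta[A>v]\le C\mathrm e^{-cv^{1/4}}$ for all $v>0$, uniformly in $n$.
\end{lemma}

\begin{proof}
A perturbation of rank $r$ changes $N$ by at most $r$, so we may work under $\PP^0$. Call $f$ a bump if it is supported in an interval $J\subset[0,4m^2]$ and $|f^{(j)}|\le C|J|^{-j}$ for $j\le2$. A bump has an extension $\tilde f$ supported in $J\times[-c|J|/4,c|J|/4]$ with $|\bar\partial\tilde f(z)|\le C|\operatorname{Im}z|/|J|^2$. The Helffer--Sj\"ostrand formula and \eqref{E:BMP1} then give $\|\int f\dd\nu\|_k\le Ck$.

Let $2\le t\le2m^2$ and $\eps=t^{-1/2}$. A dyadic partition of unity gives functions $f_\pm$, each a sum of $O(\log t)$ bumps, with
\[\mathbf 1_{[1,t-\eps]}\le f_-\le\mathbf 1_{[0,t]},\qquad\mathbf 1_{[1,t]}\le f_+\le\mathbf 1_{[0,t+\eps]}.\]
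Since $\int f_\pm\rho=R(t)+O(1)$, we get $\int f_-\dd\nu-C\le D(t)\le\int f_+\dd\nu+N(2)+C$. For $t\le2$ we simply have $|D(t)|\le N(2)+C$.

Let $\xi=\min\{(-x_1)_+,m^2\}$. Then
\[N(2)\le C(1+\xi^2)\Big(1+\operatorname{Im}\sum_j\frac1{x_j-\mathrm ic}\Big),\]
where we use $N(2)\le n\le\xi^2$ in the case $\xi=m^2$. By \eqref{E:BMP1} and \eqref{E:BMP2}, $\|N(2)\|_k\le Ck^4$. Using the symmetry $t\mapsto4m^2-t$ for $t>2m^2$, we obtain $\|D(t)\|_k\le Ck^4\log(3+|t|)$ for all $t$. Hence
\[\PP^0\big[|D(t)|>v\log^{10}(3+|t|)\big]\le C\exp\big(-cv^{1/4}\log^{9/4}(3+|t|)\big).\]
Sum this over $t=\ga_0,\dots,\ga_n$. The monotonicity of $N$ and $R$ controls all other $t$.
\end{proof}

\subsection{The Spectral Weights}

Let $\zeta/\sqrt n$ be the top left $r\times r$ block of $Y^0$. Let $y_1<\dots<y_{n-r}$ be the eigenvalues of $m^2(2-Y^0)$ with its first $r$ rows and columns removed. In an eigenbasis of this minor, write the columns of the upper off-diagonal block of $Y^0$ as $g_i/\sqrt n$. The $g_i$ are i.i.d.\ standard Gaussian vectors in $\mathbb F_\be^r$, with $\EE[g_ig_i^*]=1$. In the tridiagonal case the $g_ig_i^*$ are i.i.d.\ $\chi^2_\be/\be$, being a $\chi^2_{\be(n-1)}/\be$ variable times an independent Dirichlet vector. Define
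\[\Gamma_w(E)=m+\frac Em+w-\frac\zeta{\sqrt m}-\sum_i\frac{g_ig_i^*}{y_i+E}.\]
Then $m\Gamma_w(E)$ is the Schur complement of the minor in $m^2(2-Y^\theta)+E$. Consequently,
\begin{equation}\label{E:schur}
\sum_i\frac{q_i}{x_i+E}=\tr\big(\ell\,\Gamma_w(E)^{-1}\big),\qquad\prod_i(x_i+E)=m^r\det\Gamma_w(E)\prod_i(y_i+E).
\end{equation}
For $\be=4$, $\tr$ denotes the real part of the trace, and $\det$ the product of the eigenvalues.

\begin{lemma}\label{L:good}
There is an event $\mc G$ of overwhelming probability on which $A\le L$, $x_1>-\om/2$, and for all $\om/2\le E\le m^2$,
\begin{equation}\label{E:weights}
\Gamma_w(E)=\sqrt E+O\Big(\frac Em+L\Big),\qquad\sum_i\frac{q_i}{x_i+E}=\frac r{\sqrt E}+O\Big(\frac1m+\frac LE\Big).
\end{equation}
The event depends only on $Y^0$, $r$ and $K$, and it is invariant under permutations of the first $r$ coordinates.
\end{lemma}

\begin{proof}
Let $L_0=\log^8K$. Define $\mc G$ by the following conditions: the spectrum of $Y^0$ satisfies $A\le L_0$ and $x_1\ge-L_0$; $\|\zeta\|\le L_0$; and $\|\sum_{i\le k}(g_ig_i^*-1)\|\le L_0k^{3/5}$ for all $k$. This event has overwhelming probability by Lemma \ref{L:rig}, \eqref{E:BMP2} and Bernstein's inequality.

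On $\mc G$, interlacing gives $A\le L$ for $Y^\theta$. It also gives $y_1\ge-L_0$ and $|N_y(t)-R(t)|\le L\log^{10}(3+|t|)$, where $N_y$ counts the $y_i$. For $E\ge\om/2$, it follows that
\[\sum_i\frac1{y_i+E}-\int\frac{\rho(t)\dd t}{t+E}=\int_{-L_0}^\infty\frac{N_y(t)-R(t)}{(t+E)^2}\dd t=O(1).\]
Since $N_y(t)\le C(t+E)^{3/2}$ for $t\ge-L_0$, summation by parts gives
\[\Big\|\sum_i\frac{g_ig_i^*-1}{y_i+E}\Big\|\le L_0\int_{-L_0}^\infty\frac{N_y(t)^{3/5}}{(t+E)^2}\dd t\le CL_0.\]
By \eqref{E:sc}, $\Gamma_w(E)=\frac E{2m}+\sqrt{E+E^2/4m^2}+O(L)$. This matrix is positive definite and $y_1+E>0$, so $x_1+E>0$. The main term lies between $\sqrt E$ and $\sqrt E+E/m$, and \eqref{E:weights} follows from \eqref{E:schur}.
\end{proof}

\section{Shifting the Counting Function}\label{S:shift}

\subsection{Proof of Theorem \ref{T:shift} Step 1. A Cameron--Martin Formula}

Fix $B>0$. A \emph{profile above $a$} is a function
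\[h=\sum_{j=1}^3c_j\phi_{a_j},\qquad\sum_jc_j=0,\quad|c_j|\le B,\quad a\le a_j\le m^2.\]
It is supported in $[a,2m^2]$. We always assume that $a$ is large in terms of $B$. Define $S_h=R^{-1}\circ(R+h)$ on $[0,4m^2]$ and $S_h(t)=t$ elsewhere, and let $\psi(t)=S_h(t)-t$. On the support of $h$,
\[\psi(t)=h(t)\int_0^1(R^{-1})'\big(R(t)+vh(t)\big)\dd v.\]
On $(0,3m^2]$ we have $R'(t)\asymp t^{1/2}$ and $|R^{(j)}(t)|\le C_jt^{3/2-j}$. It follows that
\begin{equation}\label{E:psi}
|\psi^{(j)}(t)|\le C(a+|t|)^{-1/2-j}\quad(j\le3),\qquad\psi(t)=\frac{h(t)}{\rho(t)}+O(t^{-2})\quad(a\le t\le2m^2).
\end{equation}
In particular $|\psi'|\le\frac12$, so $S_h$ is an increasing diffeomorphism of $\mathbb R$. It acts on configurations coordinatewise. Let $\PP^h$ be the law of $S_h^{-1}z$, where $z\sim\PP^0$. Then
\[J_h(x):=\log\frac{\mathrm d\PP^h}{\mathrm d\PP^0}(x)=\be H(x)-\be H(S_hx)+\sum_i\log S_h'(x_i).\]

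\begin{lemma}\label{L:CM}
Let $\kappa=\frac1{2\be}-\frac14$. For every profile $h$ above $a$ and every configuration $x$,
\[J_h=-\be\sum_jc_jX_{a_j}-\be\int_0^\infty\Big(\frac{h^2}2+\kappa h\Big)\frac{\mathrm dt}t+O\Big(1+\frac{A^2}a\Big).\]
The implicit constant depends only on $\be$ and $B$.
\end{lemma}

\begin{proof}
Write $S=S_h$ and $\mu=\sum_i\delta_{x_i}$. Define
\[k(s,t)=\log\frac{S(s)-S(t)}{s-t},\qquad\Phi(\mu)=\frac12\iint k\dd\mu\dd\mu-\int(U\circ S-U)\dd\mu.\]
Since $k(t,t)=\log S'(t)$,
\begin{equation}\label{E:J}
J_h=\be\Phi(\mu)+\big(1-\tfrac\be2\big)\int\log S'\dd\mu.
\end{equation}
We expand the quadratic functional $\Phi$ around $\rho_h=(\rho+h')\dd t$, whose image under $S$ is $\rho\dd t$. Let
\[\mc V(t)=\int\log|t-s|\,\rho(s)\dd s-U(t),\qquad f(t)=\int\log|t-s|\,h'(s)\dd s.\]
By \eqref{E:sc}, $\mc V$ is constant on $[0,4m^2]$. Thus $\mc V\circ S=\mc V$ and $\int\mc Vh'=0$. It follows that $\Phi(\rho_h)=-\frac12\int fh'$, and that the first variation of $\Phi$ at $\rho_h$ is $\mc V\circ S-\mc V-f=-f$. With $\tilde\nu=\mu-\rho_h=\nu-h'\dd t$, we obtain the exact identity
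\begin{equation}\label{E:Phi}
\Phi(\mu)=-\int f\dd\nu+\frac12\int fh'\dd t+\frac12\iint k\dd\tilde\nu\dd\tilde\nu.
\end{equation}
As $\nu$ has mass zero, $\int f\dd\nu=\sum_jc_jX_{a_j}$. As $\sum_jc_j=0$,
\[\int fh'\dd t=\sum_{i,j}c_ic_j\log\max\{a_i,a_j\}+O(1)=-\int h^2\frac{\mathrm dt}t+O(1).\]

For the last term in \eqref{E:Phi}, write $\langle t\rangle=a+|t|$ and suppose $|s|\le|t|$. We claim that
\[\Big|\partial_s^i\partial_t^j\frac{\psi(s)-\psi(t)}{s-t}\Big|\le C\langle s\rangle^{-1/2-i}\langle t\rangle^{-1-j},\qquad i,j\in\{0,1\}.\]
If $|s-t|\le\langle t\rangle/2$, write the quotient as an average of $\psi'$ and use \eqref{E:psi}. Otherwise, differentiate the quotient directly and use \eqref{E:psi} again. Hence $|\partial_s\partial_tk|\le C\langle s\rangle^{-3/2}\langle t\rangle^{-2}$. The distribution function of $\tilde\nu$ is $D-h$, which has compact support and is $O(A\langle t\rangle^{1/4})$. Integrating by parts in both variables gives
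\[\Big|\iint k\dd\tilde\nu\dd\tilde\nu\Big|\le CA^2\int_a^\infty s^{-5/4}\int_s^\infty t^{-7/4}\dd t\dd s\le\frac{CA^2}a.\]

Finally, \eqref{E:psi} gives $\int\log S'\dd\nu=O(A/a)$ and
\[\int\rho\log S'\dd t=-\int\psi\rho'\dd t+O(1)=-\int h\frac{\rho'}\rho\dd t+O(1)=-\frac12\int h\frac{\mathrm dt}t+O(1).\]
Insert these estimates in \eqref{E:J}, and note that $\frac12(1-\frac\be2)=\be\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{T:shift} Step 2. The Spiked Density}

In the rest of this section $a$ is fixed, constants may depend on it, and $\PP^\theta$ denotes the law of $x$ alone.

\begin{lemma}\label{L:sph}
For each $M>0$ there are deterministic numbers $b_n$ such that, for all large $n$,
\[\log\frac{\mathrm d\PP^\theta}{\mathrm d\PP^0}=-\frac{\be r}2X_a+b_n+O_M(1)\qquad\text{on }\{A\le M,\ x_1\ge-M\}.\]
\end{lemma}

\begin{proof}
We may assume $r\ge1$. Constants in this proof depend on $M$. Fix $x$ in the event, and put $E=M+1$ and $\alpha_i=(x_i+E)^{-1}\le1$. Let $g_1,g_2,\dots$ be new independent copies of the vectors in Section \ref{S:prelim}. For $k\ge r$, polar decomposition of the $r\times k$ matrix $[\sqrt{\alpha_i}g_i]$ shows that $\sum_{i\le k}\alpha_ig_ig_i^*$ has density
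\begin{equation}\label{E:polar}
\msf p_k(G)=C_k(\det G)^{\frac\be2(k-r+1)-1}\prod_{i\le k}\alpha_i^{-\be r/2}\int\exp\Big(-\frac\be2\sum_{i\le k}\frac{u_i^*Gu_i}{\alpha_i}\Big)\dd u
\end{equation}
for $G>0$, and zero otherwise. Here $\mathrm du$ is as in \eqref{E:joint}, with $k$ in place of $n$. In the tridiagonal case, \eqref{E:polar} is the usual passage from gamma to Dirichlet variables. Taking $k=n$ and $G=m\ell$, and comparing with \eqref{E:joint}, we get
\begin{equation}\label{E:LR}
\frac{\mathrm d\PP^\theta}{\mathrm d\PP^0}(x)=C_n'\,\msf p_n(m-w)\prod_i(x_i+E)^{-\be r/2},
\end{equation}
where $C_n'$ does not depend on $x$.

We claim that $c\le\msf p_n(m-w)\le C$. The bound $A\le M$ and \eqref{E:sc} give $\sum_i\alpha_i=m+O(1)$ and $\alpha_i\le Ci^{-2/3}$. For large $n$ they also give $\alpha_i\ge ci^{-2/3}$ when $i\le n/2$. Fix a large $k$. Then $\msf p_k$ and $\msf p_n$ are continuous on the space of self-adjoint matrices, and
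\[\msf p_n(m-w)=\EE\Big[\msf p_k\Big(m-w-\sum_{i>k}\alpha_i-Z\Big)\Big],\qquad Z=\sum_{i>k}\alpha_i(g_ig_i^*-1).\]
We have $\EE\|Z\|^2\le Ck^{-1/3}$ and $m-\sum_{i>k}\alpha_i\in[ck^{1/3}-C,k+C]$. For $k$ large, the argument of $\msf p_k$ therefore lies in a fixed compact subset of $\{G>0\}$ with probability at least $\frac12$. The sum in the exponent of \eqref{E:polar} lies between $\tr G$ and $Ck^{2/3}\tr G$. So $\msf p_k$ is bounded above everywhere and bounded below on that compact set, uniformly in $x$ and $n$. This proves the claim.

The lemma now follows from \eqref{E:LR} and
\[\int\log(t+E)\dd\nu-X_a=-\int_{-M}^\infty\Big(\frac1{t+E}-\frac{F'(t/a)}a\Big)D(t)\dd t=O(1).\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{T:shift} Step 3. Comparison}

Take $B\ge r$, and define
\[h_r=\tfrac r2(\phi_a-\phi_{m^2}),\qquad\Omega_M=\big\{A\le M,\ x_1\ge-M,\ |X_{m^2}-\EE^0X_{m^2}|\le M\big\}.\]

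\begin{proposition}\label{P:compare}
For each $\eps\in(0,\frac12)$ there are $M$ and $C$ such that the following hold for all large $n$. The event $\Omega_M$ has probability at least $1-\eps$ under $\PP^\theta$, and under $\PP^h$ for every profile $h$ above $a$. Moreover,
\[C^{-1}\le\frac{\mathrm d\PP^\theta}{\mathrm d\PP^{h_r}}\le C\qquad\text{on }\Omega_M.\]
\end{proposition}

\begin{proof}
Since $\nabla^2H\ge\frac1{2m}$ on a convex domain, the Brascamp--Lieb inequality \cite{BL} bounds the $\PP^0$-variance of $X_{m^2}$ by $\frac{2m}\be nm^{-4}\|F'\|_\infty^2=O(1)$. Passing from $Y^0$ to $Y^\theta$ moves all the $x_i$ in the same direction, by a total of $m^2\tr\ell$. This changes $X_{m^2}$ by $O(1)$. Together with Lemma \ref{L:rig} and \eqref{E:conv}, this proves the first assertion for $\PP^\theta$.

If $x=S_h^{-1}z$, then $D_x=D_z\circ S_h+h$, so $A(x)\le CA(z)$. Also $x_1\ge\min\{z_1,a\}$, and
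\[|X_{m^2}(x)-X_{m^2}(z)|\le Cm^{-2}\sum_{a\le x_i\le2m^2}x_i^{-1/2}\le CA(x).\]
This proves the first assertion for $\PP^h$.

By Lemmas \ref{L:CM} and \ref{L:sph}, $\log(\mathrm d\PP^\theta/\mathrm d\PP^{h_r})=b_n'+O(1)$ on $\Omega_M$, for deterministic numbers $b_n'$. Both measures give $\Omega_M$ a mass in $[\frac12,1]$, which forces $b_n'=O(1)$.
\end{proof}

We can now finish the proof of Theorem \ref{T:shift}. Let $0\le f\le1$ be a continuous function of finitely many coordinates. Proposition \ref{P:compare} gives
\[\EE^\theta f(S_{h_r}x)\le C\,\EE^0f(x)+\eps,\qquad\EE^0f(x)\le C\,\EE^\theta f(S_{h_r}x)+\eps.\]
As $n\to\infty$, $S_{h_r}\to S$ locally uniformly. By \eqref{E:conv}, the same two inequalities hold for $S(\La^\theta)$ and $\La^{(1,\be,\infty)}$. They extend to indicators of Borel sets, by approximation in $L^1$ of the sum of the two laws. As $\eps$ is arbitrary, these laws have the same null sets.\qed

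\medskip
The scalar SAO has simple spectrum \cite{BV1}. By Theorem \ref{T:shift}, every $\La^\theta$ is therefore almost surely simple.

\section{Sharp Exponents}\label{S:rates}

Steps 1--3 below prove Theorem \ref{T:finite}. Step 4 passes to the limit, and Step 5 proves Theorem \ref{T:rates}(4).

\subsection{Step 1. Upper Bound for the Temperature}

Take $E=K^{2/3}$ in \eqref{E:weights}. We find that on $\mc G$,
\begin{equation}\label{E:adm}
A\le L\qquad\text{and}\qquad\sum_{k\le K/2}q_k\le CK^{1/3}.
\end{equation}
Condition on $u$ and $(x_j)_{j\notin I}$. We may assume that these values are compatible with \eqref{E:adm}. The remaining points move in the disjoint intervals $(x_{k-1},x_{k+1})$, $k\in I$, and moving them changes $N$ by at most one. So \eqref{E:adm} holds, with a larger $L$, for \emph{all} their positions. Probabilities in this step are conditional.

Let $\eps=K^{-1/3}$ and $k\in I$. The points $x_k,x_{k\pm1}$ lie in $[\ga_{K/5},\ga_{3K/4}]$, where $\rho\asymp1/\eps$. Hence $d_k\le L\eps$, and at most $L$ points lie within $\eps$ of $x_k$. Splitting the counting measure as $\rho\dd t+\nu$, using \eqref{E:sc} for the first part and integrating the second by parts, we get
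\begin{equation}\label{E:far}
\Big|U'(x_k)-\sum_{|x_j-x_k|>\eps}\frac1{x_k-x_j}\Big|\le\frac L\eps,\qquad\sum_{|x_j-x_k|>\eps}\frac1{(x_k-x_j)^2}\le\frac L{\eps^2}.
\end{equation}

\subsubsection{The Numerator}

Let $\pi_k$ be the density of $v=1+s_k$ given all the other variables. For $0<v\le1$,
\[(\log\pi_k)'(v)=-\be d_k\big(\partial_kH+q_k/2\big)\ge\be/v-L.\]
Indeed, the far points and the potential are controlled by \eqref{E:far}, and $d_kq_k\le L$. Each near point on the right contributes at least $-\be$, and those on the left contribute positively. The point $x_{k-1}$ contributes $\be/v$ if it is near, and otherwise $1/v\le L$.

Thus $\pi_k(v)v^{-\be}\mathrm e^{Lv}$ is nondecreasing on $(0,1]$. Comparing the masses of $(0,\eta]$ and $(0,1/L]$ gives $\PP[v\le\eta]\le C(L\eta)^{1+\be}$. The same bound holds for $1-s_k$. For $\eta=2p^{-1}\log p$, this bound is $o(1/p)$. It holds whatever the other variables are, so the number of $k\in I$ with $1-|s_k|\le\eta$ is dominated by a binomial variable with mean $o(|I|/p)$. With overwhelming probability, this number is at most $|I|/4p$. The other indices satisfy $ps_k^{p-1}\le C/p$. Therefore, with overwhelming probability,
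\begin{equation}\label{E:num}
\msf N\ge|I|/2.
\end{equation}

\subsubsection{The Estimating Equation}

Put $V_j=0$ for $j\notin I$. For $k\in I$ we have
\[\partial_kV_k=1-ps_k^{p-1}\in[-p,1],\qquad|V_k|\le d_k,\qquad|V_k|\le p\min_{j\ne k}|x_k-x_j|.\]
For $|t|\le1/4p$, the map $x\mapsto x+tV$ is thus a diffeomorphism of $\prod_{k\in I}(x_{k-1},x_{k+1})$, and it changes each $x_i-x_j$ by a factor in $[\frac12,\frac32]$. By \eqref{E:far} and the bound on the number of near points,
\[\sum_k(\partial_kV_k)^2+\sum_{i<j}\Big(\frac{V_i-V_j}{x_i-x_j}\Big)^2+\sum_k\frac{V_k^2}{4m}\le Lp^2K.\]
Change variables in \eqref{E:joint} by this map, and use $\log(1+z)\ge z-z^2$ for $|z|\le\frac12$. We obtain
\[\EE\big[\mathrm e^{t\msf S}\big]\le\mathrm e^{t^2Lp^2K},\qquad\msf S=\msf N-\be\sum_{k\in I}V_k\big(\partial_kH+q_k/2\big).\]
With $t=\pm1/(p\sqrt K)$, this gives $\PP[|\msf S|>p^2\sqrt K]\le2\mathrm e^{L-p}$, which is smaller than every power of $1/K$.

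By \eqref{E:sc} and \eqref{E:tail}, the bracket in the definition of $\msf D$ equals
\[\partial_kH+\int\frac{\mathrm d\nu_>(t)}{x_k-t}=\partial_kH+O(LK^{-2/3}).\]
Together with \eqref{E:adm} and $|V_k|\le L\eps$, this yields $\msf S=\msf N-\be\msf D+O(L)$. In view of \eqref{E:num}, we conclude that $|\hat\be_K-\be|\le Cp^2K^{-1/2}\le\om^3K^{-1/2}$ with overwhelming probability. This proves part (1) for finite $n$.

\subsection{Step 2. Upper Bound for the Number of Spikes}

Let $a=\om$ and $b=K^{2/3}/\om$, so that $\tau=\log(b/a)$. Since $|f_K'(t)|\le Cb/t^2$ for $t\ge b$, \eqref{E:tail} gives $\msf X=X_b-X_a+O(L/\om)$ on $\mc G$.

Fix $s\in\mathbb R$ and take $h=s(\phi_a-\phi_b)$. The change of variables $x\mapsto S_hx$ in \eqref{E:joint}, with $u$ fixed, gives
\begin{equation}\label{E:one}
\EE^\theta\exp\Big(J_h-\frac\be2\sum_iq_i\psi(x_i)\Big)=1.
\end{equation}
We claim that for $t>-a/2$,
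\[\Big|\psi(t)-s\int_a^b\frac{\mathrm dE}{\sqrt E\,(t+E)}\Big|\le\frac{C\sqrt a}{t+a}+\frac{C\sqrt b}{t+b}.\]
For $t\le2a$, both terms on the left are $O(a^{-1/2})$. For $t\ge b$, both are $O(\sqrt b/t)$. In between, \eqref{E:psi} gives $\psi(t)=s\pi t^{-1/2}+O(t^{-2}+\sqrt t/m^2)$, while the integral equals $\pi t^{-1/2}+O(\sqrt a/t+b^{-1/2})$. This proves the claim.

Summing against $q_i$ and using \eqref{E:weights}, we get $\sum_iq_i\psi(x_i)=sr\tau+O(1)$ on $\mc G$. Lemma \ref{L:CM} and \eqref{E:one} now yield
\[\EE^\theta\Big[\exp\Big(\be s\big(\msf X-(\kappa+\tfrac r2)\tau\big)\Big)\mathbf 1_{\mc G}\Big]\le C_s\,\mathrm e^{\be s^2\tau/2}.\]
By definition,
\[\hat r_K-r=\frac2\tau\big(\msf X-(\kappa+\tfrac r2)\tau\big)+\frac1\be-\frac1{\hat\be_K}.\]
Step 1 and Markov's inequality with $s=\pm y/2$ therefore give
\[\PP^\theta\big[|\hat r_K-r|\ge y\big]\le\mathrm e^{-(\be y^2/8-o(1))\tau}=K^{-\be y^2/12+o(1)}.\]
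This proves part (2) for finite $n$. The upper bound in part (3) follows by taking $y=|r-\tilde r|/2$ and choosing the hypothesis closer to $\hat r_K$.

\subsection{Step 3. Lower Bound for the Number of Spikes}

We construct two laws whose first $K$ points essentially coincide and lie halfway between the two hypotheses. Let $B=r+\tilde r+1$, and fix a large $a$ that does not depend on $K$. Put $b=\min\{5K^{2/3},m^2\}$, $\sigma=(\tilde r-r)/4$, and
\[h=h_r+\sigma(\phi_a-\phi_b),\qquad\tilde h=h_{\tilde r}-\sigma(\phi_a-\phi_b).\]
Then $h=\tilde h$ on $(-\infty,b]$, and $h=\tilde h$ everywhere if $b=m^2$. Apply Proposition \ref{P:compare} with $\eps=0.1$. For $z\sim\PP^0$, couple $x=S_h^{-1}z$ with $\tilde x=S_{\tilde h}^{-1}z$. If $b=5K^{2/3}$, then $x_K\le b$ whenever $x\in\Omega_M$. So in both cases,
\begin{equation}\label{E:agree}
\PP\big[x_k=\tilde x_k\text{ for all }k\le K\big]\ge0.9.
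\end{equation}

Let $Z=X_b-X_a-(\kappa+\frac r2+\sigma)\log b$. For $|s|\le|\sigma|+1$, Lemma \ref{L:CM} gives
\begin{equation}\label{E:tilt}
J_{h+s(\phi_a-\phi_b)}-J_h=\be sZ-\frac{\be s^2}2\log b+O(1)\qquad\text{on }\Omega_M.
\end{equation}
The exponential of the left side has mean one under $\PP^h$. Taking $s=\pm(\log b)^{-1/2}$, we get $\EE^h[\exp(\be|Z|/\sqrt{\log b})\mathbf 1_{\Omega_M}]\le C$. Hence, for a large constant $C'$, the event $\Omega_M\cap\{|Z|\le C'\sqrt{\log b}\}$ has $\PP^h$-probability at least $0.8$. On this event, \eqref{E:tilt} with $s=-\sigma$ and Proposition \ref{P:compare} give
\[\frac{\mathrm d\PP^\theta}{\mathrm d\PP^h}\ge\eps_K:=K^{-\be(r-\tilde r)^2/48}\,\mathrm e^{-C\sqrt{\log K}}.\]
Here we used $\log b=\frac23\log K+O(1)$. The same statement holds for $\PP^{\tilde\theta}$ and $\PP^{\tilde h}$. If $\mc A$ is any event determined by the first $K$ points, then \eqref{E:agree} yields
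\[\PP^\theta[\mc A]+\PP^{\tilde\theta}[\mc A^c]\ge\eps_K\big(\PP^h[\mc A]+\PP^{\tilde h}[\mc A^c]-0.4\big)\ge\eps_K/2.\]
This completes the proof of Theorem \ref{T:finite}.\qed

\subsection{Step 4. Passage to the Limit}

Fix $K$, and realize \eqref{E:conv} as an almost sure limit. The limiting points are distinct. So the estimators converge to their SAO versions along any subsequence on which $x_k\in[\ga_{K/5},\ga_{3K/4}]$ for all $k\in I$. This condition holds on $\mc G$. Since $\PP[\limsup_n\mc A_n]\ge\limsup_n\PP[\mc A_n]$ for any events $\mc A_n$, parts (1) and (2) of Theorem \ref{T:rates} follow from their finite versions. (For (2), apply the finite version with $y'<y$ and let $y'\uparrow y$.)

As before, (2) gives the upper bound in (3). The lower bound passes to the limit because total variation distance is lower semicontinuous under weak convergence.

\subsection{Step 5. Lower Bound for the Temperature}

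Write $\be'=\be_K$. We may assume $\delta<\frac12$. In this step $o(1)$ refers to $K\to\infty$, and \emph{likely} means with probability $1-o(1)$. We first couple the two spectra to within much less than their spacing. We then convert this into a total variation bound.

\subsubsection{A Coupling}

Build the two Dirichlet SAOs from the same Brownian motion, and call their eigenvalues $\La_j$ and $\La_j'$. We use the smoothing argument of \cite{RRV} at a variable scale. Let $\eps=\delta/8$. There is an almost surely finite $\Xi$ such that
\[|W(t+s)-W(t)|\le\Xi\,s^{1/2-\eps}(1+t)^\eps,\qquad t\ge0,\ 0\le s\le1.\]
Let $f(0)=0$ and $\|f\|_2=1$, and suppose that $\mathfrak e=\int\big(f'^2+(1+t)f^2\big)\dd t$ is finite. Put $l=\mathfrak e^{-1/2}$ and $W_l(t)=l^{-1}\int_t^{t+l}W$. By the Cauchy--Schwarz and Jensen inequalities,
\[\Big|\int f^2\dd W\Big|=\Big|\int f^2W_l'-2\int ff'(W-W_l)\Big|\le3\,\Xi\,\mathfrak e^{1/4+3\eps/2}.\]
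Both quadratic forms thus lie between $\mathfrak e/2-C_\Xi$ and $2\mathfrak e+C_\Xi$. Consequently $\mathfrak e\le C_\Xi j^{2/3}$ for unit vectors in the span of the first $j$ eigenfunctions of either operator. The min-max principle gives $|\La_j-\La_j'|\le C_\Xi|\be-\be'|j^{1/6+\eps}$. So it is likely that, for all $j$,
\[|\La_j-\La_j'|<\Delta_j:=K^{-1/2-\delta}\max\{j,K\}^{1/6+\delta/4}.\]

Given $K$, choose a large integer $M$, and then take $n$ large. We can couple the unspiked ensembles $x$ and $x'$, at $\be$ and $\be'$, so that it is likely that
\begin{equation}\label{E:couple}
|x_j-x_j'|<\Delta_j\quad(j\le M),\qquad\sup_{|t|\le6K^{2/3}}\Big|\sum_{j>M}\Big(\frac1{x_j-t}-\frac1{x_j'-t}\Big)\Big|\le\frac1K.
\end{equation}
The first condition is arranged using \eqref{E:conv}. The second is likely under any coupling once $M$ is large, by Lemma \ref{L:rig} at the two temperatures and integration by parts as in \eqref{E:tail}. No uniformity in $\be'$ is needed here, because $M$ is chosen after $K$.

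It is also likely that $x$ satisfies $A\le L$ and $x_1\ge-L$, in which case $N(7K^{2/3})\le CK$. Let $\eta=K^{-1/3-\delta/4}$. Since $K\eta=o(K^{2/3})$, averaging gives a deterministic $T\in[5K^{2/3},6K^{2/3}]$ for which it is likely that no $x_j$ lies within $\eta$ of $T$.

Work on the intersection of these events. For $j\le CK$ we have $\Delta_j=O(K^{-1/3-3\delta/4})=o(\eta)$. So $x$ and $x'$ have the same number $k\in[K,CK]$ of points below $T$. For a suitable fixed power $L_1$ of $\log K$, both sets of points belong to the set $\mc X$ of configurations in $[-L_1,T]$ whose counting function is within $L_1$ of $R$ on $(-\infty,T]$.

\subsubsection{Conditional Laws}

Let $Q_{\be,x}$ be the conditional law of the points of $x$ below $T$, given those above $T$. On $\{\xi_1<\dots<\xi_k\le T\}$, its density is proportional to
\[\exp\big(-\be H(\xi_1,\dots,\xi_k,x_{k+1},\dots,x_n)\big).\]
This density is log-concave. The varentropy bound of Nguyen and Wang \cite[Theorem 2.3]{FMW} states that $\mathbf{Var}[\log f(\xi)]\le k$ when $\xi$ has a log-concave density $f$ on $\mathbb R^k$. Thus $H$ has variance at most $k/\be^2$ under $Q_{\be,x}$, for every $\be$. Differentiating the density in $\be$ gives
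\begin{equation}\label{E:TV1}
\|Q_{\be,x}-Q_{\be',x}\|_{\mathrm{TV}}\le C|\be-\be'|\sqrt K=o(1).
\end{equation}

Next, the density of $Q_{\be',x'}$ with respect to $Q_{\be',x}$ is proportional to $\exp(\be'\sum_ig(\xi_i))$, where
\[g(t)=\sum_{j>k}\log\frac{x_j'-t}{x_j-t}.\]
For $k<j\le M$ we have $\Delta_j\le(x_j-T)/2$ and $x_j\ge cj^{2/3}$. Also, $A\le L$ implies $\sum_{T<x_j\le2T}(x_j-T)^{-1}\le L/\eta$. By \eqref{E:couple},
\[\int_{-L_1}^T|g'|\le C\sum_{T<x_j\le2T}\frac{\Delta_j}{x_j-T}+CT\sum_{j\ge K}\frac{\Delta_j}{j^{4/3}}+\frac{CT}K\le LK^{-\delta/2}.\]
The oscillation of $\sum_ig(\xi_i)$ over $k$-point configurations in $\mc X$ is at most $2L_1\int|g'|=o(1)$.

The expectations of $Q_{\be,x}(\mc X^c)$ and $Q_{\be',x'}(\mc X^c)$ are $o(1)$. With \eqref{E:TV1}, it is therefore likely that all three conditional laws give $\mc X$ mass $1-o(1)$. The oscillation bound and \eqref{E:TV1} then show that $\|Q_{\be,x}-Q_{\be',x'}\|_{\mathrm{TV}}=o(1)$ is likely.

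Averaging over the coupling, the laws of the points of $x$ and of $x'$ below $T$ are at distance $o(1)$. It is likely that these points include the first $K$. Let $n\to\infty$ and use lower semicontinuity once more. This proves part (4), and completes the proof of Theorem \ref{T:rates}.\qed

\section{Classification}\label{S:class}

\subsection{Proof of Theorem \ref{T:main} Step 1. Recovery and Equivalence}

The bounds in Theorem \ref{T:rates}(1) and (2) are summable along $K=2^j$. By the Borel--Cantelli lemma, the limit \eqref{E:T} equals $(\be,r_0)$ almost surely. This also proves assertion (1). Assertion (2) follows from Theorem \ref{T:shift}, since $S$ is a bijection that does not depend on the values of the finite $w_i$.

\subsection{Proof of Theorem \ref{T:main} Step 2. Equality in Law}

The ``if'' part of (3) is due to Bloemendal and Vir\'ag \cite{BV2}, and is immediate from \eqref{E:conv}. For the converse, suppose that the laws are equal. By (1), the two parameters have the same $\be$ and the same number $r$ of finite entries. Assume that the two multisets differ, and let $j\ge1$ be least with $\tr w^j\ne\tr\tilde w^j$. Then all symmetric polynomials of degree less than $j$ agree at $w$ and $\tilde w$.

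Build $Y^\theta$ and $Y^{\tilde\theta}$ from the same $Y^0$, with rescaled spectra $x$ and $\tilde x$. Let $E=K^{2/3}$ and
\[f(t)=\log\frac{\max\{t,-E/2\}+2E}{\max\{t,-E/2\}+E},\qquad\mc Z=\sum_i\big(f(x_i)-f(\tilde x_i)\big)=-\int f'(N-\tilde N)\dd t.\]
We have $|N-\tilde N|\le r$ and $\int|f'|=\log3$, so $\mc Z$ is bounded. For each $t$, the variables $N(t)$ and $\tilde N(t)$ are uniformly integrable in $n$, by Lemma \ref{L:rig}. Equality of the limit laws and \eqref{E:conv} thus give $\EE[N(t)-\tilde N(t)]\to0$ for all but countably many $t$. By dominated convergence,
\begin{equation}\label{E:zero}
\lim_{n\to\infty}\EE\mc Z=0\qquad\text{for every }K.
\end{equation}

Now let $n\ge K^2$. On $\mc G$, \eqref{E:schur} gives $\mc Z=\Psi(2E)-\Psi(E)$, where
\[\Psi=\log\det(\Gamma_0+w)-\log\det(\Gamma_0+\tilde w).\]
By \eqref{E:weights}, $\Gamma_0(E)=\sqrt E+O(L)$ on $\mc G$. Hence
\[\Psi(E)=\sum_{l=1}^j\frac{(-1)^{l-1}}l\tr\Big[\big(\Gamma_0(E)^{-1}w\big)^l-\big(\Gamma_0(E)^{-1}\tilde w\big)^l\Big]+O\big(E^{-(j+1)/2}\big).\]
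Both $\mc G$ and the law of $Y^0$ are invariant under permutations of the first $r$ coordinates. So $\EE[\mathbf 1_{\mc G}\tr(\Gamma_0(E)^{-1}w)^l]$ is a symmetric polynomial of degree $l$ in the entries of $w$, and the terms with $l<j$ cancel in expectation. The term with $l=j$ equals $(c_*+o(1))E^{-j/2}$, where $c_*=(-1)^{j-1}(\tr w^j-\tr\tilde w^j)/j\ne0$. The same computation applies at $2E$. Since $\mc G$ has overwhelming probability and $\mc Z$ is bounded,
\[\EE\mc Z=\big(c_*(2^{-j/2}-1)+o(1)\big)E^{-j/2}\qquad\text{as }K\to\infty,\]
uniformly in $n\ge K^2$. This contradicts \eqref{E:zero}, and Theorem \ref{T:main} is proved.\qed

\end{document}
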